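\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}

\theoremstyle{remark}
\newtheorem*{notation}{Notation}
\newtheorem*{organization}{Organization of the paper}

\numberwithin{equation}{section}

\newcommand{\seq}{\subseteq}
\newcommand{\longc}{,\dotsc,}
\newcommand{\longop}{\oplus\dotsb\oplus}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\ord}{ord}

\begin{document}
\baselineskip=16pt

\title[The diameter of an abelian group]{A short way to the diameter of an
abelian group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The absolute diameter of a finite group is the largest diameter of a connected
Cayley graph on it. Klopsch and Lev proved that for an abelian group with
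invariant factors $m_1\longc m_r$ it equals $\sum\lfloor m_i/2\rfloor$, and
they found all generating sets that attain this value.

We give simpler proofs of both statements. Any generating set covers the group
with coefficients from a box, whose sides are given by a one-line recursion.
Moving the box to the origin yields the formula. The extremal sets are then
determined from the same box and the triangle inequality.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

Let $G$ be a finite abelian group, written additively. For $A\seq G$ put
$A^\pm:=A\cup\{0\}\cup(-A)$. The \emph{length} $l_A(g)$ of $g\in G$ is the
least number of terms from $A^\pm$, repetitions allowed, with sum $g$; it is
infinite if $g\notin\gen A$. Set
$$
\diam_A(G):=\max_{g\in G}\,l_A(g)\qquad\text{and}\qquad
\diam(G):=\max_{\gen A=G}\diam_A(G).
$$
The first number is the diameter of the undirected Cayley graph defined by
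$A$, and the second is the \emph{absolute diameter} of $G$.

The first problem of Klopsch and Lev in \cite{b:kl1} is to compute $\diam(G)$
and to describe the sets $A$ attaining it. They solve it completely in their
Theorems~2.1 and~2.2, and the purpose of this note is to prove these two
theorems more simply. Their second problem, on the cardinalities of generating
sets, is not considered here.

The idea is to bound the coefficient of each generator separately, and to
ignore negative coefficients until the last step. Nothing is lost by doing so:
if a box of coefficient vectors covers $G$, then so does each of its integer
translates.

\begin{organization}
Section~\ref{s:results} gives the statements, and Section~\ref{s:context}
compares the argument with earlier ones. The formula for $\diam(G)$ is proved
from scratch in Section~\ref{s:formula}. The classification is proved in
Section~\ref{s:extremal}, the only place where the two small lemmata of
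Section~\ref{s:auxiliary} are needed.
\end{organization}

\begin{notation}
As in \cite{b:kl1}, we write $\N_0$ for the non-negative integers, $[x,y]$ for
$\{n\in\Z\colon x\le n\le y\}$, and $p\ast G$ for the subgroup
$\{pg\colon g\in G\}$.
\end{notation}

\section{Summary of results}\label{s:results}

Throughout, $G$ has \emph{type} $(m_1\longc m_r)$, meaning that
$G\cong\Z_{m_1}\longop\Z_{m_r}$ with $1<m_1\mid\dots\mid m_r$; the trivial
group has $r=0$. We abbreviate
$$
h_i:=\lfloor m_i/2\rfloor,\qquad D:=h_1+\dots+h_r,\qquad
\nu_3:=\#\{i\colon m_i=3\}.
$$
A generating set $\{b_1\longc b_r\}$ is \emph{standard} if
$G=\gen{b_1}\longop\gen{b_r}$ and $\ord(b_i)=m_i$ for each $i$.

\begin{theorem}[Klopsch and Lev]\label{t:formula}
We have $\diam(G)=D$.
\end{theorem}

\begin{theorem}[Klopsch and Lev]\label{t:extremal}
A set $A\seq G$ satisfies $\diam_A(G)=\diam(G)$ if and only if
\begin{equation}\label{e:sandwich}
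B^\pm\seq A^\pm\seq
\big(B\cup\{b_{2i-1}+b_{2i}\colon i\in[1,\nu_3/2]\}\big)^\pm
\end{equation}
for some standard generating set $B=\{b_1\longc b_r\}$.
\end{theorem}

Both theorems will be deduced from the following covering statement.

\begin{proposition}\label{p:box}
Suppose that $a_1\longc a_s$, not necessarily distinct, generate $G$. Then
there are $k_1\longc k_s\in\N_0$ such that
\begin{itemize}
\item[(i)] every element of $G$ is of the form $\sum_j\lambda_ja_j$ with
  $\lambda_j\in[0,k_j]$;
\item[(ii)] $\sum_j k_j=\sum_i(m_i-1)$;
\item[(iii)] there are as many odd $k_j$ as there are even $m_i$.
\end{itemize}
\end{proposition}

\section{Context and motivation}\label{s:context}

\noindent(i) \emph{The undirected diameter.}\quad
The proof of Theorem~\ref{t:formula} in \cite{b:kl1} is an induction on $r$. It
selects a minimal family of generators whose orders have least common multiple
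$m_r$, bounds the sum of these orders by an arithmetic lemma, splits off a
cyclic summand, and projects the generators to a complement. None of these
steps occurs in Section~\ref{s:formula}, where the only tool is that a
spanning set of a vector space contains a basis. In
\cite[Remark~3.3]{b:acds} the formula is credited to a lemma of Wilson. We
have not been able to consult that source, and our comparisons do not extend
to it.

\smallskip\noindent(ii) \emph{The directed diameter.}\quad
If only sums of generators are allowed, then the largest diameter is
$\sum(m_i-1)$. Klopsch and Lev \cite[Theorem~2.1]{b:kl2} prove this by
descending from $G$ to $p\ast G$ for a prime $p\mid m_1$. This is the closest
earlier argument, and the descent used below is theirs. Applied directly to
undirected diameters it loses too much: for $\Z_4$ it gives the bound
$1+2\cdot1=3$, whereas the diameter is~$2$. What we add is that the descent can
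carry a box together with the parity condition (iii), and that this box, once
centred, gives the sharp undirected bound.

Covering boxes with $\sum k_j\le\sum(m_i-1)$ also appear in work of Domokos
\cite[Corollary~3.4 and the paragraph after it]{b:d}, without a parity
condition. They come from a chain of subgroups with cyclic factors and an
inequality between invariant factors (see also \cite[Lemma~4.1]{b:gmo}). The
same inequality underlies the proof of the directed formula in
\cite[Theorem~3.2]{b:acds}. We do not need it.

\smallskip\noindent(iii) \emph{The extremal sets.}\quad
For Theorem~\ref{t:extremal} we keep the outline of \cite{b:kl1}: find a
generator of order $m_r$, lift a standard generating set from the quotient,
and examine the remaining generators. The first step is now read off from the
box; in the directed setting, \cite{b:kl2} also obtains such a generator from
the descent. The case distinctions of \cite{b:kl1} in the other two steps,
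including a direct check in $\Z_3^3$, are replaced by substitutions into the
single inequality \eqref{e:test}.

\section{Auxiliary results}\label{s:auxiliary}

The first lemma is a textbook fact, and we recall its usual proof.

\begin{lemma}\label{l:quotient}
If $r\ge1$ and $b\in G$ has order $m_r$, then $G/\gen b$ has type
$(m_1\longc m_{r-1})$.
\end{lemma}

\begin{proof}
Extend a faithful character of $\gen b$ to $G$. Its values are still $m_r$-th
roots of unity, so its kernel $H$ satisfies $G=H\oplus\gen b$. Appending $m_r$
to the type of $H$ therefore gives the type of $G$.
\end{proof}

The second is a form of the triangle inequality.

\begin{lemma}\label{l:test}
Suppose that $b_1\longc b_r\in A^\pm$ and $l_A(\sum_i h_ib_i)=D$. Then for all
integers $y_1\longc y_r$ we have
\begin{equation}\label{e:test}
\sum_i\min\{y_i,\,2h_i-y_i\}\le l_A\Big(\sum_i y_ib_i\Big).
\end{equation}
\end{lemma}

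\begin{proof}
We have $\sum h_i=l_A(\sum h_ib_i)\le l_A(\sum y_ib_i)+\sum|h_i-y_i|$, and
$h_i-|h_i-y_i|=\min\{y_i,2h_i-y_i\}$.
\end{proof}

\section{The absolute diameter, I: The formula}\label{s:formula}

\begin{proof}[Proof of Proposition~\ref{p:box}]
We use induction on $|G|$, taking all $k_j=0$ if $G$ is trivial. Otherwise let
$p$ be a prime dividing $m_1$. The elements $pa_1\longc pa_s$ generate
$p\ast G$; let $k_1'\longc k_s'$ be the numbers that the induction hypothesis
provides for them. The type of $p\ast G$ is $(m_1/p\longc m_r/p)$, apart from
entries equal to $1$, which affect neither (ii) nor (iii).

The quotient $G/(p\ast G)$ is an $r$-dimensional vector space over $\Z_p$.
Choose a set $J$ of $r$ indices such that the images of the $a_j$, $j\in J$,
form a basis, and put
\begin{equation}\label{e:rec}
k_j:=\begin{cases}
pk_j'+p-1&\text{if $j\in J$,}\\
pk_j'&\text{if $j\notin J$.}
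\end{cases}
\end{equation}
Every element of $G$ is the sum of some $\sum_{j\in J}\mu_ja_j$ with
$\mu_j\in[0,p-1]$ and an element $\sum_j\lambda_j'\,pa_j$ of $p\ast G$ with
$\lambda_j'\in[0,k_j']$. This gives (i). Next,
$$
\sum_j k_j=p\sum_i(m_i/p-1)+r(p-1)=\sum_i(m_i-1),
$$
which is (ii). If $p$ is odd, then $k_j\equiv k_j'$ and $m_i\equiv m_i/p$
modulo $2$, so (iii) is inherited from $p\ast G$. If $p=2$, then exactly $r$ of
the $k_j$ are odd, and all $r$ of the $m_i$ are even.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:formula}]
Let $A=\{a_1\longc a_s\}$ generate $G$, and let $g\in G$. Applying (i) to
$g+\sum\lfloor k_j/2\rfloor a_j$, we obtain
\begin{equation}\label{e:centred}
g=\sum_j x_ja_j\qquad\text{with integers }|x_j|\le\lceil k_j/2\rceil.
\end{equation}
If $e$ is the number of even $m_i$, then (ii) and (iii) give
\begin{equation}\label{e:count}
l_A(g)\le\sum_j\lceil k_j/2\rceil=\frac12\Big(e+\sum_i(m_i-1)\Big)=D.
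\end{equation}
On the other hand, $\sum h_ib_i$ has length $D$ with respect to a standard
generating set $\{b_1\longc b_r\}$, since every integer congruent to $h_i$
modulo $m_i$ has absolute value at least $h_i$.
\end{proof}

\section{The absolute diameter, II: The extremal sets}\label{s:extremal}

\begin{lemma}\label{l:order}
If $r\ge1$ and $\diam_A(G)=D$, then some element of $A$ has order $m_r$.
\end{lemma}

\begin{proof}
Write $A=\{a_1\longc a_s\}$ and construct the $k_j$ by \eqref{e:rec}. There are
an index $j$ and an integer $n$ with
$$
m_r/2\le n\le k_j\qquad\text{and}\qquad na_j\ne0.
$$
Indeed, if $p\ast G=\{0\}$, take any $j\in J$ and $n=p-1$. Otherwise induction
gives such a pair $(j,n')$ for $p\ast G$, and $(j,pn')$ serves for $G$.

If $\ord(a_j)<k_j$, then by reducing $x_j$ modulo $\ord(a_j)$ we can achieve
$|x_j|<k_j/2$ in \eqref{e:centred}. The inequality in \eqref{e:count} is then
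strict for every $g$, contrary to assumption. So $\ord(a_j)\ge k_j\ge n$, and
since $na_j\ne0$ we get $\ord(a_j)>n\ge m_r/2$. As $\ord(a_j)$ divides $m_r$,
it equals $m_r$.
\end{proof}

\begin{lemma}\label{l:standard}
If $A$ generates $G$ and $l_A(g)=D$, then $g=\sum h_ib_i$ for some standard
generating set $\{b_1\longc b_r\}\seq A^\pm$.
\end{lemma}

\begin{proof}
We use induction on $r$, the case $r=0$ being trivial. By
Theorem~\ref{t:formula} and Lemma~\ref{l:order} there is $b\in A$ of order
$m_r$. All elements of $\gen b$ have length at most $h_r$, so the image of $g$
in $G/\gen b$ has length at least $D-h_r$ with respect to the image of $A$.
Equality holds by Lemma~\ref{l:quotient} and Theorem~\ref{t:formula}. The
induction hypothesis now gives $b_1\longc b_{r-1}\in A^\pm$ whose images form a
standard generating set for $G/\gen b$, and such that
$$
g=h_1b_1+\dots+h_{r-1}b_{r-1}+xb\qquad\text{with }|x|\le h_r.
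$$
Since $l_A(g)=D$, we have $|x|=h_r$. Thus $g=\sum h_ib_i$ for a suitable
$b_r\in\{b,-b\}$, and \eqref{e:test} is available.

The $b_i$ generate $G$ and $|G|=m_1\dotsm m_r$, so it remains to show that
$m_ib_i=0$ for each $i<r$. Write $m_ib_i+cb_r=0$ with $c\in[0,m_r-1]$.
Multiplying by $m_r/m_i$, we see that $m_i\mid c$. If $c\ne0$, then
$m_i\le c\le m_r-m_i$, whence $\min\{c,2h_r-c\}\ge m_i-1$. Then \eqref{e:test}
yields the contradiction
$$
0=l_A(m_ib_i+cb_r)\ge(2h_i-m_i)+(m_i-1)=2h_i-1>0.
$$
Hence $c=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:extremal}]
Suppose that $\diam_A(G)=D$. Lemma~\ref{l:standard} provides a standard
generating set $B=\{b_1\longc b_r\}\seq A^\pm$ for which \eqref{e:test} holds.

Let $a\in A^\pm\setminus B^\pm$, and write $a=\sum\alpha_ib_i$ with
$|\alpha_i|\le h_i$. In \eqref{e:test} take for $y_i$ the least non-negative
residue of $\alpha_i$ modulo $m_i$. All terms on the left are non-negative, and
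the $i$-th term equals $\alpha_i$ whenever $\alpha_i>0$. So the positive
$\alpha_i$ add up to at most $1$. The same applies to
$-a=\sum(-\alpha_i)b_i$. As $a\notin B^\pm$, it follows that $a=b_i-b_j$ for
some $i\ne j$. Call the pairs $\{i,j\}$ arising in this way \emph{linked}.
Replacing $a$ by $-a$ interchanges $i$ and $j$. We make three more
substitutions in \eqref{e:test}.
\begin{itemize}
\item[(a)] If $m_j$ were even, then $a=b_i+(m_j-1)b_j$ would give $1+1\le1$.
  So $m_j$ is odd, and by symmetry so is $m_i$.
\item[(b)] If $m_i\ge5$, then $2a=2b_i+(m_j-2)b_j$ would give $2+1\le2$.
  So $m_i=3$, and by symmetry $m_j=3$.
\item[(c)] If $\{i,j'\}$ were linked for some $j'\ne j$, then
  $(b_j-b_i)+(b_{j'}-b_i)=b_i+b_j+b_{j'}$ would give $1+1+1\le2$.
\end{itemize}
Thus the linked pairs are disjoint subsets of $\{i\colon m_i=3\}=[1,\nu_3]$.
Renumber $b_1\longc b_{\nu_3}$ so that these pairs become
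$\{1,2\},\{3,4\},\dots$, and change the sign of the second generator in each
pair. The new set $B$ is standard and satisfies \eqref{e:sandwich}.

Conversely, assume \eqref{e:sandwich}, let $C$ be the set on its right, and put
$t:=\lfloor\nu_3/2\rfloor$. The group $G$ is the direct sum of the subgroups
$\gen{b_{2i-1},b_{2i}}$ for $i\le t$ and $\gen{b_i}$ for $i>2t$. Each element
of $C$ lies in one of these summands, so $l_C$ is additive over them. A summand
of the first kind contains $b_{2i-1}-b_{2i}\notin C$, of length
$2=h_{2i-1}+h_{2i}$. One of the second kind contains $h_ib_i$, of length $h_i$.
Hence $\diam_A(G)\ge\diam_C(G)\ge D$. Since $A$ generates $G$, equality holds
by Theorem~\ref{t:formula}.
\end{proof}

\begin{thebibliography}{9}

\bibitem{b:acds}
R.~Andr\'as, K.~Cziszter, M.~Domokos, and I.~Sz\"oll\H{o}si,
\emph{The directed Cayley diameter and the Davenport constant},
arXiv:2401.04607.

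\bibitem{b:d}
M.~Domokos,
\emph{Degree bound for separating invariants of abelian groups},
arXiv:1602.06597.

\bibitem{b:gmo}
D.~J.~Grynkiewicz, E.~Marchan, and O.~Ordaz,
\emph{Representation of finite abelian group elements by subsequence sums},
arXiv:0806.0309.

\bibitem{b:kl1}
B.~Klopsch and V.~F.~Lev,
\emph{How long does it take to generate a group?},
J. Algebra \textbf{261} (2003), 145--171; arXiv:0911.2908.

\bibitem{b:kl2}
B.~Klopsch and V.~F.~Lev,
\emph{Generating abelian groups by addition only},
Forum Math. \textbf{21} (2009), 23--40; arXiv:0911.2966.

\end{thebibliography}

\end{document}
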